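\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exs}[thm]{\it Examples}
\newtheorem{rem}[thm]{\it Remark}
\newtheorem{disc}[thm]{\it Discussion}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Hi}{\mathrm{Hilb}}
\newcommand{\ap}{\mathrm{Ap}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}

\title{Complete Intersection tangent cones of semigroup rings of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $G$ be the associated graded ring of an affine semigroup
ring at its monomial maximal ideal. We determine, in every dimension
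and with no further hypothesis, when $G$ is Complete Intersection. We
give a structural criterion, in terms of gluings, and a numerical one,
in terms of a volume and of the successive minima of the lattice of
relations. For numerical semigroups, and more generally for semigroups
with a monomial reduction, we give three more criteria: a product
formula, which removes the Cohen-Macaulay condition from a theorem of
D'Anna, Micale and Sammartano; a test that runs in polynomial time; and
the cyclotomicity of the multigraded Hilbert series of $G$.
\end{abstract}

\section*{Introduction}

Good properties of a local ring $(R,\mathfrak m)$ are often lost in its
associated graded ring $G=\gr_{\mathfrak m}(R)$. In particular, $R$ may
be Complete Intersection while $G$ is not even Cohen-Macaulay. When $R$
is the ring of an affine semigroup $S$, it is known when $R$ is
Complete Intersection: the answer, in terms of gluings, is due to
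Delorme \cite{De} in dimension one and to Fischer, Morris and Shapiro
\cite{FMS} in general. Here we answer the same question for $G$.

For a numerical semigroup $S=\langle g_1<\dots<g_\nu\rangle$ the
question was studied by D'Anna, Micale and Sammartano \cite{DMS1}. They
let $\gamma_i$ be the largest $h$ such that $hg_i$ lies in the Ap\'ery
set, has order $h$ and has a unique maximal representation, and they
prove (\cite[Theorems 2.22 and 3.6]{DMS1}) that $G$ is Complete
Intersection if and only if
\begin{equation}\tag{$*$}
g_1=\prod_{i=2}^{\nu}(\gamma_i+1)\quad\text{and}\quad G\text{ is Cohen-Macaulay}.
\end{equation}
The second condition may be replaced by related ones, such as the
Buchsbaum property, but it cannot be omitted. In \cite{DMS2} they show
that the first condition forces $S$ to be free. Conversely, nice
extensions and nice gluings produce well-behaved tangent cones (see
\cite{AM}, \cite{AMS} and, for simplicial semigroups, \cite{SSS}), and
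Herzog and Stamate \cite{HS} described by gluings the numerical
semigroups for which $G$ is a Complete Intersection of quadrics. We
know of no earlier characterization valid for all affine semigroups.

In this paper we prove (cf.\ Theorem \ref{main}) that, for an arbitrary
affine semigroup, $G$ is Complete Intersection if and only if $S$ is a
\emph{nice tower}, that is, it is built by successively gluing standard
graded Complete Intersections along elements that satisfy an inequality
of orders. This is also equivalent to a single numerical equality. For
numerical semigroups the theorem says more. If $\delta_i$ is defined as
$\gamma_i$, but without reference to the Ap\'ery set, then both
conditions in $(*)$ are replaced by the one equality
$$g_1=\prod_{i=2}^{\nu}(\delta_i+1).$$
This equality can be tested in time polynomial in the number of digits
of the generators. Moreover, it holds if and only if the bigraded
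Hilbert series of $G$ is cyclotomic. The latter is the analogue for
tangent cones of a conjecture of Ciolan, Garc\'ia-S\'anchez and Moree
\cite{CGM}, which is open for semigroup rings themselves (see
\cite{MS}, and \cite{BD}, \cite{C4} for partial results). These three
criteria hold in every dimension for the semigroups with a monomial
reduction studied in \cite{DJS}.

\medskip
Section 1 contains the notation and translates the problem to the
semigroup of the extended Rees algebra (cf.\ Proposition \ref{rees}).
In Section 2 we introduce nice towers and the minima of the relations,
and prove a B\'ezout inequality together with its equality case (cf.\
Proposition \ref{minima}). Section 3 is devoted to the integers
$\delta_i$, to greedy numberings and to the Hilbert series (cf.\
Propositions \ref{greedy} and \ref{cyclo}). In Section 4 we prove the
main theorem, recover $(*)$ from it and give examples. We also show
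that the Hilbert series criterion for all affine semigroups, which we
do not prove, would imply the conjecture of \cite{CGM} (cf.\ Remark
\ref{limit}).

\section{Preliminaries}

Let $\Bbbk$ be any field. An \emph{affine semigroup} is a finitely
generated submonoid $S$ of some $\Z^r$ with $S\cap(-S)=\{0\}$. We denote
by $a_1,\dots,a_n$ its minimal generators, by $\Z S$ the group it
generates and by $d$ the rank of $\Z S$, and we set $c=n-d$. A
\emph{representation} of $s\in S$ is a tuple $u\in\N^n$ with
$\sum u_ia_i=s$; its \emph{length} is $|u|=\sum u_i$. The \emph{order}
$\ord(s)=\ord_S(s)$ is the largest length of a representation of $s$,
and the representations of that length are called \emph{maximal}.

Write $\Bbbk[S]=\Bbbk[x_1,\dots,x_n]/I_S$, where $x_i\mapsto t^{a_i}$.
Let $R$ be the localization (or the completion) of $\Bbbk[S]$ at
$\mathfrak m=(t^{a_1},\dots,t^{a_n})$, and let
$G=\gr_{\mathfrak m}(R)=\Bbbk[x_1,\dots,x_n]/I^*$. Both $I_S$ and $I^*$
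have height $c$. Denoting by $\mu$ the minimal number of generators, we
say that $S$ is \emph{Complete Intersection} if $\mu(I_S)=c$, and that
$G$ is \emph{Complete Intersection} if $\mu(I^*)=c$.

\begin{thm}[\cite{FMS}, \cite{Ro}]\label{fms}
An affine semigroup with at least two minimal generators is Complete
Intersection if and only if its minimal generators can be split into
two nonempty sets, generating Complete Intersection semigroups $U_1$
and $U_2$, in such a way that $\Z U_1\cap\Z U_2=\Z b$ for some
$b\in U_1\cap U_2$.
\end{thm}

Such a decomposition is called a \emph{gluing}. We allow $b=0$, that
is, direct sums, so that the statement covers $\N^r$ as well.

Our main tool is the semigroup
$$T=T(S)=\{(s,h)\in S\times\Z \mid h\le \ord(s)\}.$$
It is an affine semigroup with $\Z T=\Z S\times\Z$, minimally generated by
$$\tau_0=(0,-1),\qquad \tau_i=(a_i,1)\quad(1\le i\le n).$$
The representations of $(s,h)$ in $T$ correspond bijectively to the
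representations of $s$ of length at least $h$. We write
$\Bbbk[T]=P/I_T$, where $P=\Bbbk[x_0,\dots,x_n]$ and $x_j$ corresponds to
$\tau_j$. The ideal $I_T$ is prime of height $c$.

\begin{prop}\label{rees}
We have $G\cong\Bbbk[T]/(x_0)$ and $\mu(I^*)=\mu(I_T)$. Hence $G$ is
Complete Intersection if and only if $T$ is.
\end{prop}
\begin{proof}
The ring $\Bbbk[T]$ is the extended Rees algebra
$\bigoplus_{h\in\Z}\mathfrak m^hz^h$ of $\Bbbk[S]$, and $x_0$ maps to
$z^{-1}$; this gives the isomorphism. Since $I_T$ is prime and
$x_0\notin I_T$, we get $I^*\cong I_T/(I_T\cap(x_0))=I_T/x_0I_T$. The
graded Nakayama lemma concludes the proof.
\end{proof}

The multigraded Hilbert series of $T$ and of $G$ are the rational functions
$$\Hi_T=\sum_{\theta\in T}X^\theta,\qquad
\Hi_G=\sum_{s\in S}X^{(s,\ord(s))}=(1-X^{\tau_0})\Hi_T .$$
We call $\Hi_G$ \emph{cyclotomic} if it is a finite product of factors
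$(1-X^b)^{\pm1}$ with $0\ne b\in\Z T$.

\begin{disc}\label{degree}
Fix, once and for all, a homomorphism $\ell:\Z S\to\Z$ with
$\ell(a_i)\ge2$ for all $i$; for a numerical semigroup other than $\N$
we take the identity. Put $w(s,h)=\ell(s)-h$ and $w_j=w(\tau_j)$. Then
$w_0=1$ and $w_i=\ell(a_i)-1>0$, so $w$ defines positive gradings of $P$
and $\Bbbk[T]$.

For a positively graded, finitely generated $\Bbbk$-algebra $B$ of
dimension $r$, let
$$\deg B=\lim_{z\to1^-}(1-z)^r\sum_j(\dim_\Bbbk B_j)z^j>0 .$$
Thus $\deg P=1/(w_1\cdots w_n)$. If $f$ is a regular element of degree
$\lambda>0$, then $\deg B/(f)=\lambda\deg B$. If $B'$ is a graded
quotient of $B$ of dimension $r$, then $\deg B'\le\deg B$. When $B$ is
Cohen-Macaulay, equality forces $B'=B$, because every nonzero ideal of
$B$ has dimension $r$ as a module.

Let $Q$ be the convex hull of $0,a_1/w_1,\dots,a_n/w_n$, and let
$\Vol(Q)$ be its volume, normalized so that a unimodular simplex of
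$\Z S$ has volume $1$. Then
\begin{equation}\label{vol}
\deg\Bbbk[T]=\Vol(Q).
\end{equation}
Indeed, the automorphism $(s,h)\mapsto(s,w(s,h))$ of $\Z T$ maps the
part of the cone of $T$ where $w\le1$ onto the pyramid with apex $0$
and base $Q\times\{1\}$. As $T$ contains a translate of the set of all
points of $\Z T$ in its cone, the number of elements of $T$ with
$w\le N$ is asymptotic to $\Vol(Q)N^{d+1}/(d+1)!$. This gives
\eqref{vol}.
\end{disc}

\section{Nice towers and minima of the relations}

In this section $S$ is an arbitrary affine semigroup. We call an affine
semigroup $H$ \emph{standard} if some homomorphism $\Z H\to\Z$ takes the
value $1$ on all its minimal generators. This homomorphism then
restricts to $\ord_H$, and the associated graded ring is $\Bbbk[H]$
itself.

\begin{defin}\label{tower}
The semigroup $S$ is a \emph{nice tower} if its minimal generators can
be partitioned into nonempty sets $A_1,\dots,A_p$ such that, setting
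$H_j=\langle A_j\rangle$, $S_0=\{0\}$ and $S_j=S_{j-1}+H_j$, for every
$j$ we have:
\begin{enumerate}
\item[(1)] $H_j$ is standard and Complete Intersection;
\item[(2)] $\Z S_{j-1}\cap\Z H_j=\Z b_j$ for some $b_j\in S_{j-1}\cap H_j$;
\item[(3)] $\ord_{S_{j-1}}(b_j)\ge\ord_{H_j}(b_j)$.
\end{enumerate}
\end{defin}

The definition is purely combinatorial: by Theorem \ref{fms}, the
semigroups allowed in (1) are those obtained from copies of $\N$ by
gluings in which $b$ has the same order on both sides. If $S$ is
numerical, every $A_j$ is a singleton, and the steps of a tower are the
nice extensions of \cite{AM} and \cite{AMS}, whence the name.

\begin{lem}\label{step}
Split the minimal generators of $S$ into a set $A'$ and a nonempty set
$A''$. Put $S'=\langle A'\rangle$, $H=\langle A''\rangle$, $T'=T(S')$ and
$T''=\langle(a,1)\mid a\in A''\rangle$. The following conditions are
equivalent, and they imply $T''\cong H$:
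\begin{enumerate}
\item[(i)] $\Z T'\cap\Z T''=\Z\beta$ for some $\beta\in T'\cap T''$;
\item[(ii)] $H$ is standard, and $\Z S'\cap\Z H=\Z b$ for some
$b\in S'\cap H$ with $\ord_{S'}(b)\ge\ord_H(b)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\pi:\Z T''\to\Z H$ be the projection. It is an isomorphism if and
only if $H$ is standard, and then $T''\cong H$. Since
$\Z T'=\Z S'\times\Z$, we have
$$\Z T'\cap\Z T''=\pi^{-1}(\Z S'\cap\Z H).$$

(i) $\Rightarrow$ (ii) Write $\beta=(b,h)$; we have
$\ker\pi\subseteq\Z\beta$. If $b\ne0$, this gives $\ker\pi=0$. If $b=0$,
then $h=0$, because $\beta\in T''$ and no nonempty sum of generators of
$S$ vanishes; again $\ker\pi=0$. Hence $H$ is standard, $b\in H$,
$h=\ord_H(b)$ and $\Z S'\cap\Z H=\Z b$. Finally, $\beta\in T'$ means that
$b\in S'$ and $h\le\ord_{S'}(b)$.

(ii) $\Rightarrow$ (i) Take $\beta=\pi^{-1}(b)=(b,\ord_H(b))$.
\end{proof}

We now turn to a numerical invariant. Let
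$L=\{u\in\Z^n\mid\sum u_ia_i=0\}$ be the lattice of relations of $S$; it
has rank $c$. For $u\in L$, with positive and negative parts $u^+$ and
$u^-$, set
$$\|u\|=\ell\Big(\sum u_i^+a_i\Big)-\min\{|u^+|,|u^-|\}.$$

\begin{defin}
For $1\le j\le c$, the \emph{$j$-th minimum} $\lambda_j$ is the least
integer such that $L$ contains $j$ linearly independent vectors $u$
with $\|u\|\le\lambda_j$.
\end{defin}

The inequality below is a weighted form of B\'ezout's theorem; for the
use of successive minima of the lattice of relations in the study of
projective toric varieties, see \cite{PS}. What we need is the equality
case.

\begin{prop}\label{minima}
We have $w_1\cdots w_n\Vol(Q)\le\lambda_1\cdots\lambda_c$, with equality
if and only if $T$ is Complete Intersection.
\end{prop}
\begin{proof}
The map $u\mapsto\hat u=(\sum u_i,u_1,\dots,u_n)$ identifies $L$ with the
lattice of relations of $T$. The binomial
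$F_u=x^{\hat u^+}-x^{\hat u^-}\in I_T$ has degree
$$\sum_{i=1}^n w_iu_i^++\max\{|u^+|-|u^-|,0\}=\|u\|.$$
Choose independent $u^{(1)},\dots,u^{(c)}\in L$ with
$\|u^{(j)}\|=\lambda_j$, and write $F_j=F_{u^{(j)}}$. Let $L_j$ be the
set of elements of $L$ in the rational span of $u^{(1)},\dots,u^{(j)}$,
and let $\mathfrak p_j=(F_u\mid u\in L_j)$. The image of $L_j$ in
$\Z^{n+1}$ is saturated. Hence $\mathfrak p_j$ is a toric ideal: it is
prime of height $j$, and it contains $F_u$ only if $u\in L_j$ (cf.\
\cite[Chapter 4]{St}). In particular $\mathfrak p_0=0$,
$\mathfrak p_c=I_T$ and $F_j\in\mathfrak p_j\setminus\mathfrak p_{j-1}$.
By Discussion \ref{degree},
\begin{equation}\label{bez}
\deg P/\mathfrak p_j\le\deg P/(\mathfrak p_{j-1}+(F_j))
=\lambda_j\deg P/\mathfrak p_{j-1}.
\end{equation}
Multiplying these inequalities and using \eqref{vol}, we get the first
assertion.

Suppose that equality holds. Then it holds in \eqref{bez} for all $j$.
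If $\mathfrak p_{j-1}=(F_1,\dots,F_{j-1})$, then
$P/(\mathfrak p_{j-1}+(F_j))$ is Cohen-Macaulay, and so it coincides with
$P/\mathfrak p_j$. By induction, $I_T=(F_1,\dots,F_c)$.

Conversely, if $T$ is Complete Intersection, then $I_T$ is generated by
$c$ of the binomials $F_u$, which form a regular sequence. The
corresponding vectors $u$ are independent, since otherwise $I_T$ would
lie in a toric ideal of smaller height. Therefore
$w_1\cdots w_n\Vol(Q)=\prod\|u\|\ge\lambda_1\cdots\lambda_c$.
\end{proof}

\section{$\delta$-rectangular semigroups}

Throughout this section we assume that $S$ \emph{has a monomial
reduction}. By this we mean that, for a suitable numbering,
$a_1,\dots,a_d$ are linearly independent and
$$a_i=\sum_{j=1}^dq_{ij}a_j,\quad\text{with } q_{ij}\in\mathbb Q_{\ge0}
\text{ and }\sum_{j=1}^dq_{ij}\ge1,\quad\text{for all } i>d .$$
These are the simplicial semigroups for which $t^{a_1},\dots,t^{a_d}$
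generate a reduction of $\mathfrak m$ (cf.\ \cite{DJS}). They include all
standard simplicial semigroups, and all numerical semigroups, with
$a_1=g_1$.

Put $E=\{0,\dots,d\}$. The assumption says that the independent vectors
$\tau_j$, $j\in E$, span the cone of $T$. Let $\Lambda$ be the group and
$\Lambda^+$ the monoid that they generate, and set
$$e=[\Z T:\Lambda]=[\Z S:\Z a_1+\dots+\Z a_d].$$
For a numerical semigroup $e=g_1$. Notice that $T$ meets every class of
the finite group $\Z T/\Lambda$. For $i>d$ define
$$\delta_i=\max\{h\in\N\mid \ord(ha_i)=h\text{ and }ha_i
\text{ has a unique maximal representation}\}.$$
Equivalently, $h\tau_i$ has only one representation in $T$ exactly when
$h\le\delta_i$. We have $1\le\delta_i<\infty$, because $\tau_i$ is a
minimal generator and has a positive multiple in $\Lambda^+$. Choose a
second representation
$$(\delta_i+1)\tau_i=\sum_{j=0}^nv_{ij}\tau_j .$$
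Then $v_{ii}=0$, since otherwise $\delta_i\tau_i$ would have two
representations. Put $v_i=(v_{i0},\dots,v_{in})$ and
$f_i=x_i^{\delta_i+1}-x^{v_i}$. This is a critical binomial of $I_T$, in
the terminology of \cite{BG}.

\begin{lem}\label{box}
We have $e\le\prod_{i>d}(\delta_i+1)$. If equality holds, then
$I_T=(f_{d+1},\dots,f_n)$.
\end{lem}
\begin{proof}
Let $J=(f_{d+1},\dots,f_n)$, $J'=J+(x_0,\dots,x_d)$ and
$N=\prod_{i>d}(\delta_i+1)$. Consider a monomial $x^u$ in
$x_{d+1},\dots,x_n$ with $u_i>\delta_i$ for some $i$. If $x^{v_i}$
involves one of $x_0,\dots,x_d$, then $x^u\in J'$. Otherwise
$\sum_jv_{ij}=\delta_i+1$, so $a_i$ is a convex combination of other
generators. By strict convexity of the squared Euclidean norm,
$$(\delta_i+1)\,a_i\cdot a_i<\sum_{j>d}v_{ij}\,a_j\cdot a_j .$$
Thus, replacing the factor $x_i^{\delta_i+1}$ by $x^{v_i}$, we obtain a
monomial congruent to $x^u$, with the same length and a larger value of
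$\sum u_j\,a_j\cdot a_j$. This can happen only finitely many times. It
follows that $P/J'$ is spanned by the $N$ monomials with
$u_i\le\delta_i$ for all $i>d$.

Let $A=\Bbbk[x_0,\dots,x_d]\cong\Bbbk[\Lambda^+]$. By the graded Nakayama
lemma there are surjections of $A$-modules $A^N\to P/J\to\Bbbk[T]$. The
last module has rank $[\Z T:\Lambda]=e$, so $e\le N$. If $e=N$, the
kernel of the composition is a submodule of rank zero of $A^N$. Hence
it vanishes, and $J=I_T$.
\end{proof}

\begin{defin}
The semigroup $S$ is \emph{$\delta$-rectangular} if
$e=\prod_{i>d}(\delta_i+1)$.
\end{defin}

The next lemma is an instance of the dominating property used in
\cite{FMS}. For numerical semigroups and the integers $\gamma_i$, a
similar triangularity is proved in \cite{DMS2}.

\begin{lem}\label{acyclic}
If $S$ is $\delta$-rectangular, then the directed graph on
$\{d+1,\dots,n\}$ with an arrow $i\to j$ whenever $v_{ij}>0$ has no
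oriented cycle.
\end{lem}
\begin{proof}
Let $C$ be the set of vertices of an oriented cycle. For $i\in C$ we
have $f_i\in(x_j\mid j\in C)$. By Lemma \ref{box}, $I_T$ is contained in
the proper ideal $(x_j\mid j\in C)+(f_i\mid i\notin C)$, which has $c$
generators. A minimal prime of this ideal has height at most $c$, so it
equals $I_T$. This is impossible, as $I_T$ contains no variable.
\end{proof}

Computing $\delta_i$ from its definition requires solving integer
programs. We now show how to avoid this. For
$E\subseteq Y\subseteq\{0,\dots,n\}$, let $\Lambda_Y$ be the group
generated by the $\tau_j$ with $j\in Y$, and let $r_k(Y)$ be the order
of $\tau_k$ in $\Z T/\Lambda_Y$. This is also the order of $a_k$ modulo
the group generated by the $a_j$ with $0\ne j\in Y$. Given a numbering of
$a_{d+1},\dots,a_n$, put $Y_i=\{0,\dots,i\}$ and $r_i=r_i(Y_{i-1})$ for
$i>d$. Then $\prod_{i>d}r_i=e$, and there is a unique expression
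\begin{equation}\label{normal}
r_ia_i=\sum_{j=1}^{i-1}\mu_{ij}a_j,\quad\text{with }\mu_{ij}\in\Z,
\text{ and } 0\le\mu_{ij}<r_j\text{ for }d<j<i .
\end{equation}

\begin{defin}
The numbering is \emph{greedy} if $r_iw_i\le r_k(Y_{i-1})w_k$ whenever
$d<i<k$. It is \emph{nice} if, for all $i>d$, we have
$\mu_{i1},\dots,\mu_{id}\ge0$ and $\sum_j\mu_{ij}\ge r_i$.
\end{defin}

A greedy numbering always exists: choose the generators one at a time.

\begin{prop}\label{greedy}
The following conditions are equivalent:
\begin{enumerate}
\item[(i)] $S$ is $\delta$-rectangular;
\item[(ii)] every greedy numbering is nice;
\item[(iii)] some numbering is nice.
\end{enumerate}
Moreover, for a nice numbering, $r_i=\delta_i+1$ for all $i>d$.
\end{prop}
\begin{proof}
(ii) $\Rightarrow$ (iii) is clear.

(iii) $\Rightarrow$ (i) Here \eqref{normal} is a representation of
$r_ia_i$ of length at least $r_i$ that does not involve $a_i$. Hence
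$\delta_i+1\le r_i$. Since $\prod r_i=e$, Lemma \ref{box} shows that all
these inequalities are equalities.

(i) $\Rightarrow$ (ii) Let $u\in\N^{n+1}$ be a representation of an
element of $T$. If $i>d$ and $u_i>\delta_i$, a \emph{move at $i$} lowers
$u_i$ by $\delta_i+1$ and adds $v_i$. Call $u$ \emph{reduced} if no move
is possible. By Lemma \ref{acyclic}, the indices $d+1,\dots,n$ can be
ordered so that all arrows point to smaller indices. A move then lowers
$(u_i)_{i>d}$ lexicographically, so every sequence of moves ends in a
reduced representation. Consequently the sums
\begin{equation}\label{sums}
\sum_{i>d}u_i\tau_i,\qquad 0\le u_i\le\delta_i,
\end{equation}
represent all the classes of $\Z T/\Lambda$. By (i), they represent each
class exactly once.

Call $Y\supseteq E$ \emph{closed} if $v_i$ is supported on $Y$ for all
$i\in Y\setminus E$. If $Y$ is closed, the same argument shows that the
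sums \eqref{sums} supported on $Y$ represent all the classes of
$\Lambda_Y/\Lambda$. Hence every reduced representation of an element of
$T\cap\Lambda_Y$ is supported on $Y$.

Take a greedy numbering. The set $Y_d=E$ is closed. Assuming that
$Y=Y_{i-1}$ is closed, we prove that $Y_i$ is closed and that
$r_i=\delta_i+1$. Apply moves to the representation $r_i\tau_i$ until it
is reduced. The final representation is supported on $Y$, while the
initial one is not. Consider the first move whose result is supported
on $Y$. Moves at indices in $Y$ do not change the coordinates outside
$Y$, so this is a move at some $k\notin Y$, and $v_k$ is supported on
$Y$. It follows that
$$r_k(Y)\le\delta_k+1\qquad\text{and}\qquad r_i\tau_i-(\delta_k+1)\tau_k\in T .$$
Since the numbering is greedy,
$$r_iw_i\le r_k(Y)w_k\le(\delta_k+1)w_k\le r_iw_i .$$
As $w$ is positive on $T\setminus\{0\}$, we get
$r_i\tau_i=(\delta_k+1)\tau_k$. Comparing coordinates, $r_i=\delta_k+1$
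and $k=i$. This completes the induction.

Finally, let $(u_0,\dots,u_{i-1})$ be a reduced representation of
$r_i\tau_i$. Then $r_ia_i=\sum_{j\ge1}u_ja_j$, with
$u_j\le\delta_j=r_j-1$ for $j>d$ and $\sum_{j\ge1}u_j=r_i+u_0\ge r_i$. By
uniqueness this is the expression \eqref{normal}, so the numbering is
nice.
\end{proof}

The last result of the section shows that $\delta$-rectangularity is
detected by the Hilbert series. The point is that, with no assumption
on the depth of $G$, each factor of the numerator can be read off from
an edge of its Newton polytope, where no negative coefficient occurs.

\begin{prop}\label{cyclo}
If $\Hi_G$ is cyclotomic, then $S$ is $\delta$-rectangular.
\end{prop}
\begin{proof}
Since $\Bbbk[T]$ is a finite module over $\Bbbk[\Lambda^+]$, the series
$$K=\Hi_T\prod_{j\in E}(1-X^{\tau_j})=\Hi_G\prod_{j=1}^d(1-X^{\tau_j})$$
is a Laurent polynomial. It is supported on $T$ and has constant term
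$1$. Fix a real linear form $\psi$ that is positive on $T\setminus\{0\}$
and nonzero on $\Z T\setminus\{0\}$. Up to units, the irreducible factors
of $1-X^b$ in the group ring $\Z[\Z T]$ are cyclotomic polynomials in
$X^\rho$, where $\rho$ is the primitive vector proportional to $b$ with
$\psi(\rho)>0$. By unique factorization,
\begin{equation}\label{split}
K=\prod_{\rho}K_\rho(X^\rho),
\end{equation}
where $\rho$ runs over finitely many pairwise non-proportional vectors
and each $K_\rho$ is a polynomial in one variable with $K_\rho(0)=1$. No
unit appears in \eqref{split}, as one sees by comparing the terms on
which $\psi$ is smallest.

\emph{Step 1: the support of $K$.} Let
$\Omega=\{\omega\in T\mid\omega-\tau_j\notin T\text{ for all }j\in E\}$,
so that $T=\Omega+\Lambda^+$. For $\sigma\subseteq E$ write
$\tau_\sigma=\sum_{j\in\sigma}\tau_j$. The coefficient of $X^\theta$ in
$K$ is the sum of $(-1)^{|\sigma|}$ over all $\sigma$ with
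$\theta-\tau_\sigma\in T$. In particular, it is $1$ for
$\theta\in\Omega$.

Suppose that this coefficient is nonzero, and fix $j\in E$. Pairing
$\sigma$ with $\sigma\cup\{j\}$, we find $\sigma\not\ni j$ such that
$\theta-\tau_\sigma\in T$ and $\theta-\tau_\sigma-\tau_j\notin T$. Write
$\theta-\tau_\sigma=\omega+\eta$ with $\omega\in\Omega$ and
$\eta\in\Lambda^+$. Then $\eta$ does not involve $\tau_j$, and so
\begin{equation}\label{shadow}
\theta\in\Omega+\sum_{k\in E\setminus\{j\}}\N\tau_k .
\end{equation}

\emph{Step 2: all nonzero coefficients of $K_\rho$ are equal to $1$.}
Write $\rho=\sum_{k\in E}\rho_k\tau_k$ and fix $j$ with $\rho_j\neq0$. A
linear form $\varphi$ with $\varphi(\rho)=0$ can be assigned arbitrary
values on the $\tau_k$ with $k\in E\setminus\{j\}$. Choose these values
positive and generic, so that $\varphi(\rho')\ne0$ for all the other
vectors $\rho'$ in \eqref{split}. Let $K'$ be the sum of the terms of $K$
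on which $\varphi$ is smallest. By \eqref{shadow}, all these terms have
exponent in $\Omega$, hence coefficient $1$. By \eqref{split}, $K'$ is
the product of $K_\rho(X^\rho)$ and a single term. Since $K_\rho(0)=1$,
the claim follows.

\emph{Step 3: counting.} By Step 2 there is no cancellation in
\eqref{split}. Thus $K$ has nonnegative coefficients, and its support is
the sum of the supports $B_\rho$ of the factors $K_\rho(X^\rho)$. Each
$B_\rho$ contains $0$, so $B_\rho\subseteq T$. Now
$$\Hi_T=K\sum_{\eta\in\Lambda^+}X^\eta$$
has coefficients at most $1$, and any two translates of $\Lambda^+$ in
the same class modulo $\Lambda$ intersect. Hence $K$ has exactly one term
in each class, with coefficient $1$. Evaluating at $X=1$, we get
$e=\prod_\rho|B_\rho|$.

Let $i>d$ and $1\le h\le\delta_i$. As $h\tau_i$ has only one
representation, it belongs to $\Omega$. By Step 1 it lies in the support
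of $K$, so $h\tau_i=\sum_\rho b_\rho$ with $b_\rho\in B_\rho\subseteq T$.
Again by uniqueness of the representation, every $b_\rho$ lies in
$\N\tau_i$. Therefore one of the vectors $\rho$, say $\rho(i)$, is
proportional to $\tau_i$, and $h\tau_i\in B_{\rho(i)}$. This shows that
$|B_{\rho(i)}|\ge\delta_i+1$. The $\rho(i)$ are distinct, since the
$\tau_i$ are pairwise non-proportional. Thus
$e\ge\prod_{i>d}(\delta_i+1)$, and Lemma \ref{box} gives equality.
\end{proof}

\section{The Main Theorem}

We can now put together the results of the previous sections.

\begin{thm}\label{main}
Let $S$ be any affine semigroup. The following conditions are equivalent:
\begin{enumerate}
\item[(i)] $G=\gr_{\mathfrak m}(R)$ is Complete Intersection;
\item[(ii)] $S$ is a nice tower;
\item[(iii)] $\lambda_1\cdots\lambda_c=w_1\cdots w_n\Vol(Q)$.
\end{enumerate}
If $S$ has a monomial reduction, in particular if $S$ is a numerical
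semigroup, they are also equivalent to each of the following:
\begin{enumerate}
\item[(iv)] $e=\prod_{i>d}(\delta_i+1)$;
\item[(v)] one (equivalently, every) greedy numbering is nice;
\item[(vi)] $\Hi_G$ is cyclotomic.
\end{enumerate}
\end{thm}
\begin{proof}
By Proposition \ref{rees}, (i) means that $T$ is Complete Intersection.

(i) $\Leftrightarrow$ (ii) We use induction on $n$. For $n=0$ we have
$T\cong\N$, and $S$ is the empty tower. Let $n\ge1$. In any splitting of
$\tau_0,\dots,\tau_n$ into two nonempty sets, the set containing $\tau_0$
generates $T'$ and the other one generates $T''$, in the notation of
Lemma \ref{step}. By that lemma and Theorem \ref{fms}, $T$ is Complete
Intersection if and only if, for some splitting, $T(S')$ and $H$ are
Complete Intersection and condition (ii) of Lemma \ref{step} holds. By
induction, $T(S')$ is Complete Intersection if and only if $S'$ is a
nice tower. The resulting condition says precisely that $S$ is a nice
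tower with last block $H$.

(i) $\Leftrightarrow$ (iii) This is Proposition \ref{minima}.

Assume now that $S$ has a monomial reduction.

(i) $\Rightarrow$ (vi) The ideal $I_T$ is generated by a regular
sequence of binomials, of degrees $\beta_1,\dots,\beta_c\in T$. Hence
$\Hi_G=\prod_{j=1}^c(1-X^{\beta_j})\big/\prod_{i=1}^n(1-X^{\tau_i})$.

(vi) $\Rightarrow$ (iv) This is Proposition \ref{cyclo}.

(iv) $\Rightarrow$ (i) By Lemma \ref{box}, $I_T$ has $c$ generators.

(iv) $\Leftrightarrow$ (v) This follows from Proposition \ref{greedy}.
\end{proof}

\begin{rem}
The characterization $(*)$ of \cite{DMS1} follows from (iv), because
$\gamma_i=\delta_i$ whenever $G$ is Cohen-Macaulay. Indeed,
$\gamma_i\le\delta_i$ by definition. If the inequality is strict, then
$\delta_ig_i$ is not in the Ap\'ery set, that is, $\delta_ig_i=g_1+s$
with $s\in S$. Every representation of $\delta_ig_i$ involving $g_1$ has
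length less than $\delta_i$, so $\ord(s)+1<\ord(g_1+s)$. Then the
initial form of $t^{g_1}$, which is a homogeneous parameter of $G$, is a
zero-divisor, and $G$ is not Cohen-Macaulay.
\end{rem}

The algorithm of \cite{BG} for simplicial Complete Intersections could
be applied to $T$, but it relies on tests of membership in semigroups.
Condition (v) needs only linear algebra over $\Z$.

\begin{cor}
Given the minimal generators, written in binary, of a semigroup with
monomial reduction $a_1,\dots,a_d$, one can decide in polynomial time
whether $G$ is Complete Intersection. If it is, then for a greedy
numbering $I^*$ is generated by the elements
$$x_i^{r_i}-\varepsilon_i\prod_{j<i}x_j^{\mu_{ij}}\qquad(d<i\le n),$$
where $\varepsilon_i=1$ if $\sum_j\mu_{ij}=r_i$, and $\varepsilon_i=0$
otherwise.
\end{cor}
\begin{proof}
Define $\ell$ by $\ell(a_j)=2e$ for $j\le d$; it is integral on $\Z S$
and $\ell(a_i)\ge2$ for all $i$. Finding a greedy numbering requires
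$O(n^2)$ of the orders $r_k(Y)$. These orders and the expressions
\eqref{normal} are obtained from Hermite normal forms, which are
computable in polynomial time \cite{KB}. It remains to check the
inequalities in the definition of a nice numbering.

If they hold, then $r_i=\delta_i+1$, and we may take as $v_i$ the
representation given by \eqref{normal}, with
$v_{i0}=\sum_j\mu_{ij}-r_i$. The generators of $I^*$ are obtained by
setting $x_0=0$ in Lemma \ref{box}.
\end{proof}

For a numerical semigroup the test uses only Euclid's algorithm. Start
from $g_1$. If $D$ is the greatest common divisor of the generators
already chosen, choose next a generator $g$ minimizing
$(g-1)D/\gcd(D,g)$, and check the inequalities in \eqref{normal}.

A standard simplicial semigroup has a monomial reduction, and
$G=\Bbbk[S]$. Thus Theorem \ref{main} also proves the multigraded form of
the conjecture of \cite{CGM} for this class, which includes all
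projective monomial curves.

\begin{cor}
A standard simplicial semigroup $S$ is Complete Intersection if and
only if $\sum_{s\in S}X^s$ is a finite product of factors
$(1-X^b)^{\pm1}$ with $0\ne b\in\Z S$.
\end{cor}

\begin{exs}
The first two items use semigroups from \cite{DMS1}.

(1) For $S=\langle6,7,15\rangle$ we have $\gamma_2=2$ and $\gamma_3=1$,
so the first condition in $(*)$ holds. However, $\delta_2=5$ and
$\delta_3=1$. Since $6\cdot2\ne6$, the ring $G$ is not Complete
Intersection.

(2) For $S=\langle12,14,16,23\rangle$ the greedy numbering is
$12,16,14,23$, and the expressions \eqref{normal} are
$$3\cdot16=4\cdot12,\qquad2\cdot14=12+16,\qquad2\cdot23=2\cdot16+14 .$$
The numbering is nice, so $G$ is Complete Intersection. For
$S=\langle16,18,21,27\rangle$ the increasing numbering is greedy, and
$2\cdot21=-3\cdot16+5\cdot18$ shows that it is not nice.

(3) The multigrading in (vi) is essential. For
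$S=\langle8,9,10,11\rangle$ the usual Hilbert series of $G$ is
$(1+z)^3/(1-z)$, which is that of a Complete Intersection of three
quadrics. But $\prod(\delta_i+1)=2\cdot2\cdot3\ne8$.

(4) The semigroup $S=\langle(3,0),(0,3),(1,1)\rangle$ has no monomial
reduction. It is a nice tower with $H_1=\langle(1,1)\rangle$,
$H_2=\langle(3,0),(0,3)\rangle$ and $b_2=(3,3)$, whose orders are $3$ and
$2$. Accordingly $G=\Bbbk[x_1,x_2,x_3]/(x_1x_2)$. Taking as $\ell$ the sum
of the coordinates, we find $(w_1,w_2,w_3)=(2,2,1)$, $\Vol(Q)=1$ and
$\lambda_1=4$, in agreement with (iii).
\end{exs}

\begin{rem}\label{limit}
Condition (vi) makes sense for every affine semigroup and always
follows from (i). We do not know whether it always implies (i). If it
did, the conjecture of \cite{CGM} would follow. This conjecture states
that a numerical semigroup $\Gamma$ is Complete Intersection whenever
$(1-z)\sum_{s\in\Gamma}z^s$ is a product of cyclotomic polynomials; it
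has recently been proved in embedding dimension four \cite{C4}.

To see this, let $\Gamma=\langle g_1,\dots,g_\nu\rangle\ne\N$ be such a
semigroup, with lattice of relations $L$. Let $L'\subseteq\Z^{2\nu}$ be
the image of $L$ under $u\mapsto(u_i,(g_i-1)u_i)_{1\le i\le\nu}$, and let
$S$ be the image of $\N^{2\nu}$ in the torsion-free group
$\Z^{2\nu}/L'$. The coordinates of every vector of $L'$ add up to zero,
so $S$ is standard and $G=\Bbbk[S]$. The ideal $I_S$ is the extension of
$I_\Gamma$ under the flat homomorphism $x_i\mapsto y_iz_i^{g_i-1}$, and it
contains no linear form. Hence the minimal free resolution of
$\Bbbk[\Gamma]$ extends to that of $\Bbbk[S]$. It follows that $G$ is
Complete Intersection if and only if $\Gamma$ is. It also follows that
$\Hi_G\prod_i(1-X^{\tau_i})$ is obtained from
$\prod_i(1-z^{g_i})\sum_{s\in\Gamma}z^s$ by substituting a monomial for
$z$, so $\Hi_G$ is cyclotomic.
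\end{rem}

\end{document}
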